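\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{Successive over-relaxation for matrices with random eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For consistently ordered matrices, Young~\cite{Young} expressed the convergence rate of successive over-relaxation (SOR) in terms of the spectrum. He showed that a good relaxation parameter reduces the number of sweeps to the square root of the condition number. For general positive definite matrices the known bounds describe the worst case, and Sun and Ye~\cite{SunYe} asked for an analysis that explains the usual speed of the Gauss--Seidel method.

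We give such an analysis for large matrices with an arbitrary limiting spectrum and Haar distributed eigenvectors. For every relaxation parameter, the convergence factor of SOR has a deterministic limit, which we characterize by scalar equations.

We then find for which spectra over-relaxation helps. Normalize the mean eigenvalue to $1$, and keep the largest eigenvalue bounded above and the variance bounded below. Let $\mu$ be the smallest eigenvalue and $\chi$ the mean reciprocal eigenvalue. Optimally tuned SOR needs $\Theta(\sqrt{\chi/\mu})$ sweeps per digit of accuracy, so Young's acceleration occurs if and only if $\chi$ stays bounded. When $\mu\chi\to0$, the Gauss--Seidel method has convergence factor $1-(2+o(1))\mu$, as it does in Young's theory.
\end{abstract}

\section{Introduction}

\subsection{Successive over-relaxation}

Let $A$ be a real or complex positive definite $N\times N$ matrix. Write $A=D+L+L^*$, with $D$ diagonal and $L$ strictly lower triangular. For $0<\omega<2$, one sweep of {\em successive over-relaxation} on a linear system with matrix $A$ multiplies the error by
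\begin{equation}\label{eq:M}
M=I-B^{-1}A,\qquad\text{where } B=D/\omega+L.
\end{equation}
The case $\omega=1$ is the {\em Gauss--Seidel method}, known in optimization as cyclic coordinate descent. The number of sweeps per digit of accuracy is asymptotically proportional to $1/\log(1/\rho(M))$, where $\rho$ denotes the spectral radius. We will often replace $\omega$ by
$$\gamma=\frac1\omega-\frac12\in(0,\infty).$$

Suppose for the moment that $D=I$, and let $\mu$ and $K$ be the smallest and largest eigenvalues of~$A$. The matrix $A$ is {\em consistently ordered} if the eigenvalues of $tL+t^{-1}L^*$ do not depend on $t\ne0$.

\begin{theorem}[\cite{Young}]\label{thm:Young}
If $A$ is consistently ordered, then $\lambda\neq0$ is an eigenvalue of $M$ if and only if
$$(\lambda+\omega-1)^2=\lambda\,\omega^2(1-x)^2$$
for some eigenvalue $x$ of $A$.
\end{theorem}

As $\mu\to0$, this gives $1-\rho(M)\sim2\mu$ for $\omega=1$, and $1-\rho(M)\sim2\sqrt{2\mu}$ for the best $\omega$.

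Consistent ordering is a strong restriction, and much less is known without it. Oswald~\cite{Oswald} proved that
$$1-\rho(M)^2\ge\frac{\omega(2-\omega)\mu}{(1+\frac12\omega K\log_22N)^2},$$
and Oswald and Zhou~\cite{OswaldZhou} replaced the logarithm by a constant after reordering the unknowns. These bounds are linear in $\mu$, and they never favor $\omega>1$. Sun and Ye~\cite{SunYe} showed that, for $\omega=1$, the factor $K^2$ is needed in the worst case. Sharp rates for special families appear in~\cite{GOVW,LeeWright}.

The worst case makes the Gauss--Seidel method slower than gradient descent, whereas in experiments it is almost always faster. Sun and Ye~\cite[Sec.~1.3]{SunYe} ask what kind of analysis can account for this. They observe that smoothed analysis cannot, and they suggest that a new parameter may be needed to measure the speed of convergence.

\subsection{Matrices with random eigenvectors}\label{sec:model}

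We address this question by prescribing the eigenvalues and choosing the eigenvectors at random, as is often done in experiments (see \cite[Sec.~3.8]{Wright}). Let $\nu$ be a probability measure with compact support $\Sigma\subset(0,\infty)$, mean $1$ and variance $\sigma^2>0$. From now on,
$$\mu=\min\Sigma,\qquad K=\max\Sigma,\qquad \chi=\int\frac{d\nu(x)}{x}.$$
Note that $1\le\chi\le1/\mu$ and $\sigma\le K/2$. For each $N$, let $\Lambda$ be a real diagonal $N\times N$ matrix. Assume that its eigenvalue distribution $\nu_N$ tends to $\nu$, and that the largest distance from an eigenvalue to $\Sigma$ tends to~$0$. Set
$$A=U\Lambda U^*,$$
where $U$ is Haar distributed on the unitary or on the orthogonal group. We also consider
$$\widetilde A=A+N^{-\ell}W.$$
Here $\ell\ge2$ is fixed but arbitrarily large, and $W$ is an independent Hermitian (respectively, real symmetric) matrix with independent standard Gaussian entries on and above the diagonal.

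\begin{problem}\label{prob:main}
Determine the convergence factor of SOR, as $N\to\infty$, in terms of $\nu$ and $\omega$. For which $\nu$ does over-relaxation give Young's square-root acceleration?
\end{problem}

For gradient and momentum methods, the error is a polynomial in $A$ applied to the initial error, so average-case analysis reduces to integration against $\nu$; see~\cite{PedregosaScieur}. By contrast, $M$ is not normal and depends on the triangular part of $A$. Triangular parts of Gaussian matrices have been studied by Dykema and Haagerup~\cite{DH} and by Aagaard and Haagerup~\cite{AH}, but the entries of our matrices are not independent.

\subsection{Structure of the paper}

Section~\ref{sec:limit} answers the first part of Problem~\ref{prob:main}. Theorem~\ref{thm:main} identifies the limiting decay rate of $\|M^k\|$ for both $A$ and $\widetilde A$, and the limit of $\rho(M)$ for $\widetilde A$. For the unperturbed matrix $A$, we only bound $\rho(M)$ from above.

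Section~\ref{sec:omega} answers the second part. Theorem~\ref{thm:order} gives the order of the rate for all $\omega$, and Corollary~\ref{cor:optimal} optimizes over $\omega$. Theorem~\ref{thm:sharp} gives sharp asymptotics for fixed $\omega$. In all three, the additional parameter that controls the speed is $\chi$. Section~\ref{sec:further} lists some open problems.

We write $\tr=N^{-1}\Tr$, and $\|\cdot\|$ for the operator norm. An event holds {\em with high probability} if its probability tends to $1$. Series over $k\in\ZZ$ are summed symmetrically. Since rescaling a matrix does not change $M$, we assume that $\tr\Lambda=1$. Until Section~\ref{sec:omega}, the positive constants $c,C$ may depend on $\nu$, $\omega$, $\ell$, and any region of the complex plane that has been fixed.

\subsection{A cyclic change of variables}

In the expansion of $\Tr(\lambda L+L^*)^n$, the power of $\lambda$ attached to a closed walk $j_1,\dots,j_n$ is its number of cyclic descents. Adding $1$ modulo $N$ to every index preserves this number. Elizalde~\cite[Lemma~2.4]{Elizalde} used this invariance under a cyclic shift of the labels to enumerate labeled plane trees. For matrices, the symmetry becomes visible after a diagonal similarity. The similarity is the analogue of the tilted time coordinate of Garabedian~\cite{Garabedian} and of LeVeque and Trefethen~\cite{LT}.

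Let $J=\diag(1/N,2/N,\dots,1)$. For $s\in\CC\setminus2\pi i\ZZ$ and $\lambda=e^s$, define
\begin{equation}\label{eq:XN}
X_N(s)=\frac{1}{\lambda-1}\,e^{-sJ}B(\lambda-M)e^{sJ}=e^{-sJ}\Big(B+\frac{A}{\lambda-1}\Big)e^{sJ}.
\end{equation}
The diagonal entries of this matrix are $(\gamma+\frac12\coth\frac s2)A_{jj}$. Its other entries are $\phi(\frac{j-l}{N})A_{jl}$, where $\phi$ has period $1$ and $\phi(t)=e^{s(1-t)}/(e^s-1)$ for $0<t<1$. The Fourier coefficients of $\phi$ are
$$w_k=\frac1{s+2\pi ik},\qquad\text{and}\qquad \sum_k w_k=\frac12\coth\frac s2.$$
Accordingly, we put $Z=e^{2\pi iJ}$ and
$$A_k=Z^kAZ^{-k},\qquad X_{N,n}(s)=\gamma I+\sum_{|k|\le n}w_kA_k.$$
When we study $\widetilde A$, the matrices $B$, $M$ and $X_N(s)$ are formed from $\widetilde A$, while $A_k$ and $X_{N,n}(s)$ are still formed from $A$. Unless stated otherwise, everything below applies to both cases.

The Haar measures on $U(N)$ and $SO(N)$ satisfy a logarithmic Sobolev inequality with constant $O(1/N)$ in the Frobenius metric \cite[Sec.~5.3]{Meckes}. Hence a function $F$ of $U$ with Lipschitz constant $L_F$ satisfies
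\begin{equation}\label{eq:conc}
\Var F\le\frac CN\,\E|\nabla F|^2,\qquad \PP(|F-\E F|>t)\le4e^{-cNt^2/L_F^2}.
\end{equation}
Our functions do not change when a column of $U$ changes sign, so these inequalities also apply to $O(N)$.

\begin{lemma}\label{lem:approx}
Fix a compact subset of $\CC\setminus2\pi i\ZZ$, and let $1\le n\le N^{1/4}$. With high probability,
$$\|X_N(s)-X_{N,n}(s)\|\le Cn^{-1/3}$$
for all $s$ in this set.
\end{lemma}

\begin{proof}
Passing from $A$ to $\widetilde A$ changes $X_N(s)$ by $O(1/N)$ in Frobenius norm with high probability, so we consider $A$. Denote the entrywise product by $\circ$. Suppose that a matrix $\Phi$ has entries of modulus at most $1$, and vanishes outside a block with at most $h$ rows and $h$ columns. For unit vectors $u,v$, the function $u^*(\Phi\circ(A-I))v$ has mean zero. It is $C$-Lipschitz in $U$, because $\sum|u_j\Phi_{jl}v_l|^2\le1$. Applying~\eqref{eq:conc} on nets of cardinality $e^{Ch}$, we get
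\begin{equation}\label{eq:block}
\PP\Big(\|\Phi\circ(A-I)\|>C\sqrt{h/N}\Big)\le e^{-h}.
\end{equation}

Now $X_N(s)-X_{N,n}(s)=\Phi\circ(A-I)+\sum_{|k|>n}w_k\,I$, where the last sum is $O(1/n)$ and $\Phi_{jj}=O(1)$. For $j\ne l$, the entry $\Phi_{jl}$ is the error of the $n$th Fourier partial sum of $\phi$ at $(j-l)/N$. We have $w_k=1/(2\pi ik)+O(k^{-2})$, so the usual estimates for the sawtooth series apply. They give $|\Phi_{jl}|\le C$ always, and $|\Phi_{jl}|\le C/(n\delta)$ when $j$ and $l$ are at cyclic distance at least $\delta N$.

Take $\delta=n^{-2/3}$, and divide $\ZZ/N\ZZ$ into arcs with lengths between $\delta N$ and $3\delta N$. The entries whose row and column lie in equal or adjacent arcs form at most three matrices, each having at most one block in every block row and block column. By~\eqref{eq:block}, they contribute $O(\sqrt\delta)$ to the norm. By~\eqref{eq:block} with $h=N$, the other entries contribute $O(1/(n\delta))$. The failure probability is at most $e^{-\sqrt N}$ for large $N$, so a net of polynomial size makes the bound uniform in $s$.
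\end{proof}

\section{The limiting convergence factor}\label{sec:limit}

Given $s\in\CC\setminus2\pi i\ZZ$, a complex number $g\ne0$, and complex numbers $R_k$ for $k\in\ZZ$, write
\begin{equation}\label{eq:dk}
d_k(x)=1+gw_k(x-R_k),\qquad f_k=\frac1{d_k},\qquad \theta_k=\int|f_k-1|^2d\nu,\qquad\beta_k=\frac{\theta_k}{1+\theta_k}.
\end{equation}
We call $s$ {\em regular} if $g$ and the $R_k$ can be chosen so that no $d_k$ vanishes on $\Sigma$ and
\begin{gather}
\int f_k\,d\nu=1\quad\text{for all }k,\label{eq:R1}\\
\sum_k\beta_k<1,\label{eq:R2}\\
\frac1g=\gamma+\sum_kw_kR_k.\label{eq:R3}
\end{gather}
Integrating $d_kf_k=1$ and using~\eqref{eq:R1} gives
\begin{equation}\label{eq:Rk}
R_k=\int xf_k\,d\nu,\qquad |R_k-1|=\Big|\int(x-1)(f_k-1)\,d\nu\Big|\le\sigma\sqrt{\theta_k}.
\end{equation}
Thus the series in~\eqref{eq:R3} converges whenever \eqref{eq:R1} and~\eqref{eq:R2} hold. Define
$$\rho(\nu,\omega)=\inf\{r>0:\text{ all but countably many $s$ with $\Re s>\log r$ are regular}\}.$$

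\begin{theorem}\label{thm:main}
Let $0<\omega<2$, and let $M$ be the SOR iteration matrix of $A$ or of $\widetilde A$.
\begin{enumerate}
\item[(a)] For every $k$, the norm $\|M^k\|$ converges in probability to a constant $c_k$, and
$$\lim_{k\to\infty}c_k^{1/k}=\rho(\nu,\omega).$$
In particular, $\rho(M)\le\rho(\nu,\omega)+o(1)$ with high probability.
\item[(b)] For $\widetilde A$, the spectral radius $\rho(M)$ converges in probability to $\rho(\nu,\omega)$.
\end{enumerate}
\end{theorem}

Equation~\eqref{eq:R1} says that $R_k$ is a value of the $R$-transform of $\nu$ at $-gw_k$, and Equation~\eqref{eq:R3} takes the place of Young's relation. For instance, a semicircle law has $R_k=1-\sigma^2gw_k$ and $\beta_k=\sigma^2|gw_k|^2$. Then \eqref{eq:R3} is quadratic in $g$, and its discriminant vanishes when $(\lambda+\omega-1)^2=\lambda\omega^2(2\sigma)^2$. This is the relation of Theorem~\ref{thm:Young} at the ends of $\Sigma$. Condition~\eqref{eq:R2} has no counterpart in Young's theory.

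The proof of Theorem~\ref{thm:main} occupies the rest of this section. We will repeatedly use two elementary facts, which hold for any probability measure $\nu$ with support $\Sigma\subseteq[0,K]$ and variance $\sigma^2$.

\begin{lemma}\label{lem:elem}
\begin{enumerate}
\item[(a)] If $d$ is a complex affine function of slope $t$ and $\theta=\int|1/d-1|^2d\nu$, then $\sqrt\theta\ge\frac\sigma4\min\{|t|,2/K\}$.
\item[(b)] Let $\zeta$ be a nonconstant holomorphic function on a disc. If $\int|x+\zeta(s)|^{-2}d\nu(x)$ is bounded on a dense subset of the disc, then $-\zeta$ takes no value in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we may assume that $\sqrt\theta\le\sigma/(2K)\le1/4$. Then $|d|\le2$ somewhere on $\Sigma$, and so $|d|\le2+K|t|$ everywhere on $\Sigma$. Hence
$$\sigma|t|\le\|d-1\|_{L^2(\nu)}\le\sqrt\theta\,(2+K|t|)\le2\sqrt\theta+\sigma|t|/2.$$

For (b), Fatou's lemma extends the bound to the whole disc. Suppose that $-\zeta$ takes a value in $\Sigma$. By the open mapping theorem, $\int|x-z|^{-2}d\nu(x)$ is bounded for $z$ in an open disc $V$ with $\nu(V)>0$. But the area integral of this function over $V$ is infinite.
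\end{proof}

By part (a) and~\eqref{eq:R2}, at most $1+4K^2/\sigma^2$ indices $k$ have $|gw_k|\ge2/K$. Therefore, at every regular point,
\begin{equation}\label{eq:gbound}
|g|\le C(1+|s|),
\end{equation}
where $C$ depends only on upper bounds for $K$ and $1/\sigma$.

\subsection{A sum of free variables}

Let $\xi$ and $a$ be freely independent self-adjoint elements of a $C^*$-algebra with a faithful tracial state $\tau$, where $\xi$ is uniform on $[0,1]$ and $a$ has law $\nu$. Write $\|h\|_2=\tau(h^*h)^{1/2}$. We use three known results.
\begin{enumerate}
\item[(F1)] For each noncommutative polynomial $P$, we have $\|P(J,A)\|\to\|P(\xi,a)\|$ and $\tr P(J,A)\to\tau(P(\xi,a))$ in probability. This is strong asymptotic freeness of Haar and deterministic matrices. It is due to Collins and Male~\cite[Thm.~1.4]{CM} in the unitary case, and the orthogonal case is in the preprint \cite[Prop.~D.3]{ZJVM}. To apply these results, order the eigenvalues so that the pairs $(j/N,\Lambda_{jj})$ equidistribute with respect to the product measure on $[0,1]\times\Sigma$.
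\item[(F2)] Free elements $h_k$ of trace zero satisfy Voiculescu's inequality $\|\sum h_k\|\le\max\|h_k\|+2(\sum\|h_k\|_2^2)^{1/2}$; see \cite[Prop.~7.1]{Junge}.
\item[(F3)] If $h$ and $h'$ are free and have trace zero, then $\rho(hh')=\|h\|_2\|h'\|_2$ \cite[Prop.~4.1]{HL}.
\end{enumerate}
Freeness always refers to the generated $*$-algebras.

We say that random matrices $H_N$ {\em converge strongly} to $h$ if, for each $\delta>0$, some polynomial $P$ satisfies $\|h-P(\xi,a)\|<\delta$ and, with high probability, $\|H_N-P(J,A)\|<\delta$. By (F1), norms and traces then converge in probability. Strong convergence is preserved by sums, products and adjoints, and by inverses when the limit is invertible.

The element $z=e^{2\pi i\xi}$ is a Haar unitary free from $a$, so the elements $a_k=z^kaz^{-k}$ are free copies of $a$. By (F2), the series
$$X(s)=\gamma+\sum_k w_ka_k$$
converges in norm, locally uniformly in $s$. By Lemma~\ref{lem:approx}, $X_N(s)$ converges strongly to $X(s)$. Equation~\eqref{eq:XN} then shows that $B$ converges strongly to some element $b$. The Hermitian part of $B$ is $\gamma D+A/2\ge A/2$, so $b$ is invertible. Thus $M$ converges strongly to $m=1-b^{-1}a$, and
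\begin{equation}\label{eq:Xm}
(\lambda-1)X(s)=e^{-s\xi}\,b(\lambda-m)\,e^{s\xi}.
\end{equation}
Hence $\lambda-m$ is invertible if and only if $X(s)$ is. The element $1-m=b^{-1}a$ is always invertible. Differentiating~\eqref{eq:Xm}, we find that, wherever $X(s)$ is invertible,
\begin{equation}\label{eq:logder}
\lambda\,\tau\big((\lambda-m)^{-1}\big)=\frac{\lambda}{\lambda-1}+\tau\big(X(s)^{-1}X'(s)\big).
\end{equation}

\subsection{Regular points and the spectrum of the limit}

The next lemma is a version for infinite sums of a criterion of Lehner~\cite{Lehner}, which rests on Haagerup's formula for the resolvent of a free sum.

\begin{lemma}\label{lem:invertible}
If $s$ is regular, then $X(s)$ is invertible, $\tau(X(s)^{-1})=g$, and $\tau(a_kX(s)^{-1})=gR_k$ for all $k$.
\end{lemma}

\begin{proof}
Say that an element $y$ has {\em weight} $\beta$ if $1+y$ has an inverse $1+h$ with $\tau(h)=0$ and $\|h\|_2^2=\beta/(1-\beta)$. Let $y,y'$ be free, with weights $\beta,\beta'$ such that $\beta+\beta'<1$. Then $\|h\|_2\|h'\|_2<1$, so $\rho(hh')<1$ by (F3). Since
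$$(1+h)(1+y+y')(1+h')=1-hh',$$
the element $1+y+y'$ has inverse $(1+h')\sum_{n\ge0}(hh')^n(1+h)$. This is the sum of all alternating words in $h$ and $h'$, and these words are orthogonal. So the inverse has trace $1$, its orthogonal projection onto the free factor containing $y$ is $1+h$, and its squared $2$-norm is
$$\frac{(1+\|h\|_2^2)(1+\|h'\|_2^2)}{1-\|h\|_2^2\|h'\|_2^2}=\frac1{1-\beta-\beta'}.$$
In particular, $y+y'$ has weight $\beta+\beta'$.

The element $y_k=gw_k(a_k-R_k)$ has weight $\beta_k$, and $gX(s)=1+\sum_ky_k$ by~\eqref{eq:R3}. For large $n$, all the sums $\sum_{n<|k|\le n'}y_k$ have norm at most $1/2$. Letting $n'\to\infty$, we see that $\sum_{|k|>n}y_k$ has weight $\sum_{|k|>n}\beta_k$. Adding the remaining terms one at a time proves the first two assertions. Adding $y_k$ last gives $\tau(a_k(gX(s))^{-1})=\int xf_k\,d\nu=R_k$.
\end{proof}

\begin{lemma}\label{lem:upper}
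We have $\rho(m)\le\rho(\nu,\omega)$.
\end{lemma}

\begin{proof}
Suppose that $\rho(\nu,\omega)<r<\rho(m)$. By Lemma~\ref{lem:invertible}, the part of the spectrum of $m$ in $|\lambda|>r$ is countable. It is nonempty and locally compact, so it has an isolated point $\lambda_0=e^{s_0}\neq1$.

At regular points near $s_0$, we have $\tau(X^{-1}X')=-\sum_kw_k^2\,gR_k$, and we claim that this is bounded. The factor $g$ is bounded by~\eqref{eq:gbound}. All indices but at most one have $\theta_k\le1$, and hence $|R_k|\le1+\sigma$. For the remaining index, \eqref{eq:R1} provides $x\in\Sigma$ with $|d_k(x)|\le1$, so that $|gw_kR_k|\le2+K|gw_k|$. The claim follows.

Regular points are dense near $s_0$, so~\eqref{eq:logder} shows that $\tau((\lambda-m)^{-1})$ has a removable singularity at $\lambda_0$. Thus the Riesz idempotent of $m$ at $\lambda_0$ has trace zero. However, this idempotent is similar to a nonzero projection, and $\tau$ is faithful.
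\end{proof}

\subsection{From resolvent bounds to regular points}

For part (b) of Theorem~\ref{thm:main}, we need a converse that allows the resolvent to grow with $N$. We obtain it by integration by parts on the group, a method used by Pastur and Vasilchuk~\cite{PV} for sums of independently rotated matrices. Our summands $A_k$ all depend on the same rotation, and it is the cyclic symmetry that removes the cross terms.

\begin{lemma}\label{lem:converse}
There is an absolute constant $\eta>0$ with the following property. Let $r>0$, and suppose that the probability of the event
$$\|(\lambda-M)^{-1}\|\le N^\eta\quad\text{for all }|\lambda|\ge r$$
does not tend to zero. Then $\rho(\nu,\omega)\le r$.
\end{lemma}

\begin{proof}
We work along a subsequence on which this probability is bounded below. Let $\Omega$ be a connected open set that meets the right half-plane and has compact closure in $\{\Re s>\log r\}\setminus2\pi i\ZZ$. Countably many such sets cover this region. It therefore suffices to show that all points of $\Omega$ outside a discrete set are regular. We write $O^*(N^{-t})$ for $O(N^{-t+C_0\eta})$, where $C_0$ is an absolute constant, and we take $\eta<1/12$ small enough that all such terms below tend to zero.

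\medskip\noindent{\em Step 1: a cutoff.}
Let $n=\lfloor N^{1/4}\rfloor$ and $Y=X_{N,n}(s)$. Let $\varsigma$ be the infimum over $s\in\Omega$ of the least singular value of $Y$. By~\eqref{eq:XN} and Lemma~\ref{lem:approx}, the probability that $\varsigma\ge cN^{-\eta}$ is bounded below. Since $\sum_{|k|\le n}|w_k|=O(\log N)$, the function $\varsigma$ is $O(\log N)$-Lipschitz in $U$. So~\eqref{eq:conc} gives
$$\PP(\varsigma\le2N^{-2\eta})\le e^{-\sqrt N}.$$
Let $\psi$ be $0$ up to $N^{-2\eta}$, be $1$ from $2N^{-2\eta}$ on, and be linear in between. Put $G=\psi(\varsigma)Y^{-1}$, with $G=0$ when $\psi(\varsigma)=0$. Then $G$ is holomorphic in $s$, and $\|G\|\le N^{2\eta}$. Its derivatives in $U$ are polynomially bounded. In the expectations below we may therefore differentiate $G$ as if it were $Y^{-1}$, at a cost smaller than any power of $N$.

Let $F$ be one of $G$, $G^*$, $GG^*$. When $\varsigma>2N^{-2\eta}$, the gradients of $\tr(Z^{-j}F)$ and $\tr(AZ^{-j}F)$ are $O^*(N^{-1/2})$. By~\eqref{eq:conc}, these traces have variance $O^*(N^{-2})$. Moreover,
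\begin{equation}\label{eq:cyclic}
\E\tr(Z^{-j}F)=\E\tr(AZ^{-j}F)=0\qquad\text{for }0<|j|<N.
\end{equation}
Indeed, let $S$ be the cyclic permutation matrix with $S^{-1}ZS=e^{2\pi i/N}Z$. Replacing $U$ by $SU$ conjugates every $A_k$ by $S$. Hence it preserves $\varsigma$, conjugates $F$ by $S$, and multiplies both traces by $e^{-2\pi ij/N}$.

\medskip\noindent{\em Step 2: approximate equations.}
Define the following quantities, which depend on $N$ and $s$:
$$g=\E\tr G,\qquad p_k=\E\tr(A_kG),\qquad q=\E\tr(GG^*),\qquad q_k=\E\tr(A_kGG^*).$$
Let $d_k(x)=1+w_k(gx-p_k)$. Fix $|k|\le n$ and a column $u$ of $Z^kU$, so that $A_ku=xu$ for an eigenvalue $x$ of $\Lambda$. We claim that $e_u=\E\,u^*Gu$ and $v_u=\E\,u^*GG^*u$ satisfy
\begin{align}
e_u\,d_k(x)&=g+O^*(N^{-1}),\label{eq:loop1}\\
v_u\,\overline{d_k(x)}&=q+w_ke_u(q_k-xq)+O^*(N^{-1}).\label{eq:loop2}
\end{align}
Conjugation by $Z^{-k}$ only shifts the indices of the $A_j$, leaving them in $[-2n,2n]$, so we give the computation for $k=0$.

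Choose a suitably scaled orthonormal basis $\{H\}$ of the Lie algebra, so that $\sum_HHTH=-(\tr T)I$ for all matrices $T$. In the orthogonal case, the right-hand side has the additional term $T^{\mathsf T}/N$. Let $\partial_H$ be the derivative along $U\mapsto e^{tH}U$. Invariance of Haar measure gives
$$\E\sum_H\partial_H\Tr(Huu^*F)=0\qquad\text{for }F\in\{G,GG^*\}.$$
The derivative $\partial_H(uu^*)=[H,uu^*]$ contributes $\tr F-u^*Fu$ to this sum. The derivative $\partial_HF$ is a sum of terms $-c_jF_1Z^j[H,A]Z^{-j}F_2$. For $F=G$, the triples $(c_j,F_1,F_2)$ are $(w_j,G,G)$. For $F=GG^*$, they are $(w_j,G,GG^*)$ and $(\overline{w_j},GG^*,G^*)$. Each such term contributes
$$c_j\,(u^*F_1Z^ju)\,\tr\big((A-x)Z^{-j}F_2\big).$$
The additional terms in the orthogonal case contain a factor of rank one, so their total is $O^*(N^{-1})$. By Step~1, we may replace the normalized traces by their means, with total error $O^*(N^{-1})$. By~\eqref{eq:cyclic}, only $j=0$ remains, and we obtain \eqref{eq:loop1} and~\eqref{eq:loop2}.

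Suppose now that $|g|\ge N^{-\eta}$. Put $R_k=p_k/g$, and define $f_k,\theta_k,\beta_k$ by~\eqref{eq:dk} with $\nu_N$ in place of $\nu$. Equation~\eqref{eq:loop1} gives $|d_k(x)|\ge N^{-3\eta}/2$, so we can solve the two equations:
$$e_u=gf_k(x)+O^*(N^{-1}),\qquad v_u=|f_k(x)|^2\big(q+w_k(gq_k-p_kq)\big)+O^*(N^{-1}).$$
The averages of $e_u$, $xe_u$ and $v_u$ over the columns $u$ are $g$, $p_k$ and $q$. It follows that, with errors $O^*(N^{-1})$,
\begin{equation}\label{eq:approxR1}
\int f_k\,d\nu_N\approx1,\qquad\int xf_k\,d\nu_N\approx R_k,\qquad q\beta_k\approx w_k(p_kq-gq_k).
\end{equation}
From $YG=\psi(\varsigma)I$ we also get, with negligible errors,
\begin{equation}\label{eq:approxR3}
\gamma g+\sum_{|k|\le n}w_kp_k\approx1,\qquad\gamma q+\sum_{|k|\le n}w_kq_k\approx\overline g.
\end{equation}
Sum the last relation of~\eqref{eq:approxR1} over $k$, substitute~\eqref{eq:approxR3}, and divide by $q\ge|g|^2$. The result is
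\begin{equation}\label{eq:approxR2}
\sum_{|k|\le n}\beta_k=1-\frac{|g|^2}{q}+O^*(N^{-3/4}).
\end{equation}

\medskip\noindent{\em Step 3: passage to the limit.}
As in~\eqref{eq:gbound}, Equation~\eqref{eq:approxR2} and Lemma~\ref{lem:elem}(a) show that $g$ is bounded on $\Omega$, uniformly in $N$. By Montel's theorem, we may assume that it converges locally uniformly. When $\Re s>0$, all the $w_k$ have positive real part, so the Hermitian part of $Y$ is at least $\gamma$. Also $\|Y\|\le C$ with high probability. Consequently,
\begin{equation}\label{eq:right}
\|G\|\le1/\gamma,\qquad q\le1/\gamma^2,\qquad\Re g\ge c\qquad\text{when }\Re s>0.
\end{equation}
So the limit of $g$ has a discrete set of zeros. Removing them from $\Omega$ leaves a connected open set $\Omega'$. We will show that every point of $\Omega'$ is regular.

On a compact subset of $\Omega'$, Lemma~\ref{lem:elem}(a) bounds $\beta_0$ and $\beta_1$ away from $0$. By~\eqref{eq:approxR2}, every $\beta_k$ is then bounded away from $1$, and $\sum\theta_k\le C$. By~\eqref{eq:approxR1},
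\begin{equation}\label{eq:tails}
|R_k-1|\le C\sqrt{\theta_k}+O^*(N^{-1}).
\end{equation}
Along a further subsequence, each $R_k$ converges locally uniformly on $\Omega'$. From now on, $g$ and $R_k$ denote the limits, and $d_k,f_k,\theta_k,\beta_k$ are given by~\eqref{eq:dk}.

The bound~\eqref{eq:tails} and the Cauchy--Schwarz inequality make the tails of the first sum in~\eqref{eq:approxR3} uniformly small, so~\eqref{eq:R3} holds. Realize $\nu_N\to\nu$ by almost surely convergent random variables. Fatou's lemma then shows that $\sum_k\theta_k$ is locally bounded and that $\sum_k\beta_k\le1$. The uniform $L^2$ bound gives uniform integrability, and hence~\eqref{eq:R1}.

Next write $d_k(x)=gw_k(x+\zeta_k)$, with $\zeta_k$ holomorphic on $\Omega'$. If $\zeta_k$ is not constant, Lemma~\ref{lem:elem}(b) shows that $d_k$ does not vanish on $\Sigma$. If $\zeta_k$ is constant, it is enough to check this at one point with $\Re s>0$. There, \eqref{eq:loop1} and~\eqref{eq:right} give $|d_k|\ge\gamma|g|$ on $\Sigma$.

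\medskip\noindent{\em Step 4: strict inequality.}
It remains to prove~\eqref{eq:R2}. By \eqref{eq:approxR2} and~\eqref{eq:right}, it holds when $\Re s>0$. Let $\Theta_l$ be the sum of $\theta_{k_1}\cdots\theta_{k_l}$ over all sequences in which adjacent indices differ. The generating function for such words \cite[Sec.~III.7]{FS} is
$$\sum_{l\ge0}\Theta_l\,t^l=\Big(1-\sum_k\frac{t\theta_k}{1+t\theta_k}\Big)^{-1},$$
and for $t>0$ the left-hand side converges exactly when the inner sum on the right is less than $1$. Thus $h(s)=\limsup_l\frac1l\log\Theta_l(s)$ satisfies $h\le0$, with equality exactly where $\sum_k\beta_k=1$.

The function $\Theta_l$ is a sum of integrals of squared moduli of holomorphic functions, so $\log\Theta_l$ satisfies the sub-mean value inequality. Since $\frac1l\log\Theta_l\le\log\sum_k\theta_k$, Fatou's lemma gives the same inequality for $h$. If $h(s_1)=0$, then $h$ vanishes almost everywhere on every disc in $\Omega'$ centered at $s_1$. The closure of $\{h=0\}$ in $\Omega'$ is therefore open. It misses the right half-plane, so it is empty.
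\end{proof}

\subsection{Convergence of the spectral radius}

The Gaussian perturbation enters only through the next estimate, which is in the spirit of~\cite{SST}.

\begin{lemma}\label{lem:smooth}
Let $r_1>0$ with $r_1\neq|1-\omega|$. For the matrix $\widetilde A$ and $|\lambda|=r_1$, the inverse $T$ of $B(\lambda-M)$ satisfies $\E\|T\|^{1/2}\le CN^{(\ell+3)/2}$.
\end{lemma}

\begin{proof}
We have $B(\lambda-M)=\frac{\lambda+\omega-1}{\omega}D+\lambda L+L^*$. Its determinant is almost surely nonzero. It is a polynomial of degree at most $2$ in each variable $\Re\widetilde A_{jl}$ with $j\ge l$. Given all other variables, each of these has density at most $CN^\ell$. So, with probability at least $1-CN^{\ell+2}t$, every variable is at distance at least $t$ from the roots of the corresponding polynomial. Dividing the first and second derivatives of the determinant by the determinant, we then get
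$$|T_{jj}|\le C/t,\qquad|T_{jl}+\lambda T_{lj}|\le 2/t,\qquad|\lambda|\,|T_{jl}T_{lj}-T_{jj}T_{ll}|\le1/t^2\qquad(j>l).$$
These inequalities bound the sum and the product of $T_{jl}$ and $\lambda T_{lj}$, so every entry of $T$ has modulus at most $C/t$. Hence $\PP(\|T\|>y)\le CN^{\ell+3}/y$ for all $y>0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By strong convergence, $\|M^k\|\to c_k=\|m^k\|$, and $c_k^{1/k}\to\rho(m)$. Let $r>\rho(m)$, and choose $k$ with $c_k<r^k$. The Neumann series shows that, with high probability,
\begin{equation}\label{eq:outside}
\|(\lambda-M)^{-1}\|\le C_r\qquad\text{for all }|\lambda|\ge r.
\end{equation}
Lemma~\ref{lem:converse} gives $\rho(\nu,\omega)\le r$. Together with Lemma~\ref{lem:upper}, this shows that $\rho(m)=\rho(\nu,\omega)$, proving~(a).

If (b) fails, there is $0<r_1<\rho(m)$ such that $\PP(\rho(M)<r_1)$ does not tend to zero. We may assume that $r_1\ne|1-\omega|$. Fix $r_2\in(r_1,\rho(m))$. By Lemma~\ref{lem:smooth} and Markov's inequality, the average of $\|T\|^{1/2}$ over $|\lambda|=r_1$ is at most $N^{\ell+2}$ with high probability. If $\rho(M)<r_1$, then $\|T\|^{1/2}$ is subharmonic outside this circle and vanishes at infinity. Since $(\lambda-M)^{-1}=TB$, the Poisson integral gives
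$$\|(\lambda-M)^{-1}\|\le CN^{2\ell+4}\qquad\text{for all }|\lambda|\ge r_2,$$
with probability not tending to zero.

Now apply Hadamard's three circles theorem to this bound and to~\eqref{eq:outside} with $r=\rho(m)+\delta$. For $|\lambda|\ge\rho(m)-\delta$, we obtain the bound $C_\delta N^{(2\ell+4)\vartheta}$, where
$$\vartheta=\log\frac{\rho(m)+\delta}{\rho(m)-\delta}\Big/\log\frac{\rho(m)+\delta}{r_2}.$$
For small $\delta>0$ the exponent is less than $\eta$. Lemma~\ref{lem:converse} then yields $\rho(\nu,\omega)\le\rho(m)-\delta$, a contradiction.
\end{proof}

\section{Dependence on the relaxation parameter}\label{sec:omega}

In this section, $c$, $C$ and the constants implied by $\asymp$ depend only on upper bounds for $K$ and $1/\sigma$, unless stated otherwise. In particular, they are uniform as $\mu\to0$.

\begin{theorem}\label{thm:order}
For every $0<\omega<2$,
$$\frac1{16}\min\Big\{\frac\mu\gamma,\frac{\gamma}{K^2\chi}\Big\}\le1-\rho(\nu,\omega)\le C\min\Big\{\frac\mu\gamma,\frac\gamma\chi\Big\}.$$
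\end{theorem}

Balancing the two terms settles the second part of Problem~\ref{prob:main}.

\begin{corollary}\label{cor:optimal}
We have
$$\sup_{0<\omega<2}\big(1-\rho(\nu,\omega)\big)\asymp\sqrt{\mu/\chi},$$
and this order is attained exactly when $\gamma\asymp\sqrt{\mu\chi}$. Thus SOR attains Young's order $\sqrt\mu$ if and only if $\chi$ stays bounded.
\end{corollary}

For example, let $t\ge0$ be a bounded random variable of mean $1$ such that $\PP(t\le y)$ has order $y^{d/2}$ as $y\to0$. This is the behavior of the spectrum of the $d$-dimensional discrete Laplacian. If $\nu$ is the law of $\mu+(1-\mu)t$, then optimal SOR needs a number of sweeps per digit of order
$$\mu^{-3/4}\quad(d=1),\qquad\mu^{-1/2}\sqrt{\log(1/\mu)}\quad(d=2),\qquad\mu^{-1/2}\quad(d\ge3).$$
If instead $t$ has an atom at $0$, then over-relaxation gains at most a constant factor.

For fixed $\omega$, we can also determine the leading constant.

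\begin{theorem}\label{thm:sharp}
For fixed $0<\omega<2$,
$$1-\rho(\nu,\omega)=\frac{2\omega}{2-\omega}\,\mu\,\big(1+O(\sqrt{\mu\chi})\big),$$
where the implied constant may also depend on $\omega$.
\end{theorem}

The condition $\mu\chi\to0$ says that the eigenvalues comparable to $\mu$ form a vanishing fraction of the spectrum. Under this condition, the Gauss--Seidel method has $1-\rho\sim2\mu$. Gradient descent with the best constant step has $1-\rho=2\mu/(K+\mu)$, so it is asymptotically $K$ times slower. For coordinate descent with independent uniform choices, $N$ updates contract the slowest mode of the expected error by a factor tending to $e^{-\mu}$, so it is at least twice as slow. This answers the question of Sun and Ye in the model of Section~\ref{sec:model}.

In the proofs we write $\rho(\nu,\omega)=\rho(m)=e^{-\eps}$. For $\Re s\ge0$, the Hermitian part of $X(s)$ is at least $\gamma$. Since $1-m$ is invertible, it follows that $0<\eps\le\infty$.

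\subsection{A lower bound on the rate}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:order}]
The minimum in the lower bound is at most $1$, so we may assume that $\eps\le1$. Choose $s$ with $\Re s=-\eps$ and $|\Im s|\le\pi$ such that $X(s)$ is not invertible. For $k\ne0$ we have $|w_k|\le1/(\pi|k|)$ and $w_k+w_{-k}=2sw_kw_{-k}$. Hence
$$\sum_{k\ne0}|w_k|^2\le\frac13,\qquad\Big|\sum_{k\ne0}w_k\Big|\le\frac{|s|}3.$$
By (F2), the element $y=\sum_{k\ne0}w_k(a_k-1)$ satisfies $\|y\|\le K/\pi+2\sigma/\sqrt3\le K$.

The algebra generated by the $a_k$ is the free product of the algebra of $a_0$ and the algebra of the others. It acts faithfully on its $L^2$ space. This space has the form $L^2(\nu)\otimes\mathcal H$, where $\mathcal H$ is spanned by the reduced words that do not begin with a letter from the first algebra, and $a_0$ acts on the first factor. Let $P$ be the projection onto $1\otimes\mathcal H$. The Cauchy--Schwarz inequality $|\int f\,d\nu|^2\le\chi\int x|f|^2d\nu$ says that $P\le\chi a_0$. Since $y$ is a centered element of the second algebra, $(1-P)y(1-P)=0$. So every unit vector $v$ satisfies
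$$|\langle yv,v\rangle|\le2\|y\|\,\|Pv\|\le2K\sqrt{\chi\langle a_0v,v\rangle}.$$

The operator $X(s)$ is a noninvertible limit of invertible operators, so there are unit vectors $v_j$ with $X(s)v_j\to0$. We may assume that $\langle a_0v_j,v_j\rangle$ tends to some $\alpha\ge\mu$. Consider the relation $\langle X(s)v_j,v_j\rangle\to0$. Its real part, together with $\Re w_k=-\eps|w_k|^2$, gives the first inequality below. Isolating the term $k=0$ gives the second:
\begin{equation}\label{eq:energy}
\gamma\le\eps\Big(\frac{\alpha}{|s|^2}+\frac K3\Big),\qquad\Big|\frac\alpha s+\gamma\Big|\le\frac{|s|}3+2K\sqrt{\chi\alpha}.
\end{equation}
Since $2K|s|\sqrt{\chi\alpha}\le\alpha/2+2K^2\chi|s|^2$, the second inequality implies $\alpha\le2\gamma|s|+5K^2\chi|s|^2$. The first then gives $\gamma\le\eps(2\gamma/|s|+6K^2\chi)$. Therefore,
\begin{equation}\label{eq:smalls}
\text{if }\ \eps\le\frac\gamma{12K^2\chi},\quad\text{then }\ |s|\le4\eps\ \text{ and }\ \mu\le\alpha\le15\gamma\eps.
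\end{equation}
Thus $\eps\ge\frac1{15}\min\{\mu/\gamma,\gamma/(K^2\chi)\}$. Finally, $1-e^{-t/15}\ge t/16$ for $0\le t\le1$.
\end{proof}

\subsection{An upper bound on the rate}

The function $sX(s)$ is holomorphic at $0$, where its value is the invertible element $a$. Hence
$$g(s)=\tau(X(s)^{-1}),\qquad p_k(s)=\tau(a_kX(s)^{-1})$$
are holomorphic on the disc $|s|<\min\{\eps,1\}$ and vanish at $0$. Regular points are dense in this disc. By Lemma~\ref{lem:invertible}, at these points $g(s)$ is the number $g$ in~\eqref{eq:dk}, and $p_k=gR_k$.

\begin{lemma}\label{lem:zeta}
Let $0<r\le\min\{\eps,1\}$, and suppose that $|g|\le1/(4K)$ on the disc $|s|<r$. Then there is a holomorphic function $\zeta$ on this disc that omits the value $-\mu$ and satisfies
\begin{equation}\label{eq:zeta}
|\zeta-\gamma s|\le C|s|(|s|+|g|),\qquad|g|\le\chi|s|+C\sqrt{\chi|\zeta|},\qquad|\zeta|\le2\gamma|s|+C\chi|s|^2.
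\end{equation}
In particular, $\zeta(0)=0$ and $\zeta'(0)=\gamma$.
\end{lemma}

\begin{proof}
Fix $k\ne0$ and a regular point, and let $t=K|gw_k|\le1/20$. Then $|d_k(x)-d_k(1)|\le t$ on $\Sigma$. If $|d_k(1)|\ge1/4$, then $|f_k|\le5$ on $\Sigma$, and~\eqref{eq:R1} gives
$$|d_k(1)-1|=\Big|\int(d_k(1)-d_k)f_k\,d\nu\Big|\le5t\le\frac14.$$
The function $d_k(1)=1+w_k(g-p_k)$ is continuous on the disc and equals $1$ at $0$. By density its modulus avoids the interval $(1/4,3/4)$, so it is always at least $3/4$. At regular points we therefore have $|d_k-1|\le6t$ and $|f_k-1|\le9t$ on $\Sigma$. By~\eqref{eq:Rk}, $|R_k-1|\le C|gw_k|$.

Let $\zeta=(s-p_0)/g$. At regular points, \eqref{eq:R3} gives
$$\zeta=\gamma s+s\sum_{k\ne0}w_kR_k,$$
and the first inequality in~\eqref{eq:zeta} follows. It shows that the meromorphic function $\zeta$ has no poles, and that $\zeta(0)=0$ and $\zeta'(0)=\gamma$.

Next, $d_0(x)=(g/s)(x+\zeta)$, so~\eqref{eq:R1} reads $g/s=\int(x+\zeta)^{-1}d\nu$. By~\eqref{eq:R2} and Lemma~\ref{lem:elem}(a), we have $1/(1+\theta_0)>\beta_1\ge c|g|^2$. Hence
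\begin{equation}\label{eq:stab}
\int\frac{d\nu}{|x+\zeta|^2}=\frac{|g|^2}{|s|^2}(1+\theta_0)\le\frac C{|s|^2}.
\end{equation}
By Lemma~\ref{lem:elem}(b), $\zeta$ omits $-\mu$. Writing $x=(x+\zeta)-\zeta$ and using~\eqref{eq:stab}, we also get
$$\Big|\frac gs\Big|^2\le\chi\int\frac{x\,d\nu}{|x+\zeta|^2}\le\chi\Big(\Big|\frac gs\Big|+\frac{C|\zeta|}{|s|^2}\Big).$$
This gives the second inequality in~\eqref{eq:zeta}. Substituting it into the first gives the third. All three extend from regular points by continuity.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:order}]
Suppose first that $\gamma^2\ge\sigma^2\mu\chi/24$. Then it is enough to show that $\min\{\eps,1\}\le C\mu/\gamma$. By~\eqref{eq:gbound} and Schwarz's lemma, Lemma~\ref{lem:zeta} applies with $r=c\min\{\eps,1\}$. Put $u=\gamma r/\mu$. On the disc $|s|<r$ we have $|\zeta|\le\mu(2u+Cu^2)$. The function $\log(1+\zeta/\mu)$ is holomorphic there, vanishes at $0$, and has derivative $\gamma/\mu$ at $0$. The Borel--Carath\'eodory inequality gives
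$$u\le2\log(1+2u+Cu^2).$$
Hence $u\le C$, as required.

Suppose now that $\gamma^2\le\sigma^2\mu\chi/24$. Then it is enough to show that $\eps\le C\gamma/\chi$. On the half-plane $\Re s>-\eps$, consider
$$F(s)=\tfrac12\,\tau\big((e^s+m)(e^s-m)^{-1}\big).$$
This is the limit of the average of $\frac12(e^s+\lambda_j)/(e^s-\lambda_j)$ over the eigenvalues $\lambda_j$ of $M$. So $\Re F\ge0$ by Theorem~\ref{thm:main}(a), and the Schwarz--Pick lemma gives
\begin{equation}\label{eq:pick}
|F'(0)|\le\Re F(0)/\eps.
\end{equation}

To compute both sides, expand $V(s)=sX(s)=a+s(\gamma+y)+s^2v+O(s^3)$, where
$$y=\sum_{k\ne0}\frac{a_k-1}{2\pi ik},\qquad v=\sum_{k\ne0}\frac{a_k}{4\pi^2k^2}.$$
These elements are free from $a$, with $\tau(y)=0$, $\tau(y^2)=-\sigma^2/12$ and $\tau(v)=1/12$. By~\eqref{eq:logder}, $F(s)=\frac12\coth\frac s2-\frac1s+\tau(V^{-1}V')$. Therefore $F(0)=\gamma\chi$, and
$$F'(0)=\frac1{12}+2\tau(a^{-1}v)-\tau\big((a^{-1}(\gamma+y))^2\big)=\frac{1+2\chi+\sigma^2\chi^2}{12}-\gamma^2\tau(a^{-2}).$$
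Since $\tau(a^{-2})\le\chi/\mu$, we have $F'(0)\ge\sigma^2\chi^2/24$. Now~\eqref{eq:pick} yields $\eps\le24\gamma/(\sigma^2\chi)$.
\end{proof}

\subsection{Asymptotics for a fixed parameter}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In this proof, constants may also depend on $\omega$. Let $\delta=\sqrt{\mu\chi}$, so that $\mu\le\delta^2$. By Theorem~\ref{thm:order}, we may assume that $\delta$ is small. It then suffices to prove that $\eps=(\mu/\gamma)(1+O(\delta))$.

For the lower bound, suppose that $\eps\le\mu/\gamma$. Then~\eqref{eq:smalls} gives $|s|\le C\mu$ and $\alpha\le C\mu$. By the second inequality in~\eqref{eq:energy}, $\alpha/s=-\gamma+O(\delta)$. Hence
$$\eps=-\Re s=\frac\alpha\gamma\,(1+O(\delta))\ge\frac\mu\gamma\,(1-C\delta).$$

For the upper bound, let $r_0=\min\{\eps,2\mu/\gamma\}$. Let $r\le r_0$ be maximal such that $|g|\le1/(4K)$ on $|s|<r$. On this disc, \eqref{eq:zeta} gives
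$$|\zeta|\le C\mu,\qquad|g|\le C\delta,\qquad|\zeta-\gamma s|\le C\delta|s|.$$
As $\delta$ is small, continuity of $g$ forces $r=r_0$. Put $r_1=(\mu/\gamma)(1+C_1\delta)$ for a large constant $C_1$, so that $r_1<2\mu/\gamma$ when $\delta$ is small. If $r_1<r$, then $|\zeta-\gamma s|<|\gamma s+\mu|$ on the circle $|s|=r_1$. By Rouch\'e's theorem, $\zeta+\mu$ would have a zero, contradicting Lemma~\ref{lem:zeta}. So $r_0\le r_1$, that is, $\eps\le r_1$.
\end{proof}

\section{Further directions}\label{sec:further}

The perturbation in Theorem~\ref{thm:main}(b) is used only in Lemma~\ref{lem:smooth}. Any polynomial bound of the same kind for the unperturbed matrix would solve the following problem.

\begin{problem}
Prove that $\rho(M)\to\rho(\nu,\omega)$ for the matrix $A=U\Lambda U^*$ itself.
\end{problem}

Corollary~\ref{cor:optimal} locates the best value of $\gamma$ only up to a constant factor.

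\begin{problem}
For the families of spectra that follow Corollary~\ref{cor:optimal}, find the leading constants in the optimal parameter and the optimal rate as $\mu\to0$.
\end{problem}

Our results let $N\to\infty$ before $\mu\to0$, and they exclude outlying eigenvalues. We do not know how fast $\mu$ may decrease with $N$ while Theorem~\ref{thm:order} continues to describe $\rho(M)$. Symmetric SOR, which alternates forward and backward sweeps, is also not covered, since reversing the direction destroys the symmetry behind~\eqref{eq:cyclic}.

\end{document}
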